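\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Rt}{\widetilde R}
\newcommand{\St}{\widetilde S}

\title{The Constant for Linear Forms in Two Logarithms Is at Most $4.1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a linear form $\Lambda=b_2\log\alpha_2-b_1\log\alpha_1$ in
logarithms of two multiplicatively independent algebraic numbers satisfies,
in the customary notation,
\[
 \log|\Lambda|\geq
 -4.1\,D^4\bigl(\max\{\log b',\,30/D,\,1\}\bigr)^2\log A_1\log A_2 .
\]
When both logarithms are real, $4.1$ can be replaced by $2.3$.  The
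corresponding constants in Laurent's theorem of 2008 are $22.8$ and $17.9$.
The proof places the points of an interpolation determinant in a thin
sheared box, and bounds the determinant by a Chebyshev expansion in place of
Schwarz's lemma.  The dependence on $\log b'$ remains quadratic, and the new
constants are not claimed to be optimal.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:introduction}

Let $\alpha_1,\alpha_2$ be multiplicatively independent nonzero algebraic
numbers in $\mathbb C$, and let $\lambda_1,\lambda_2$ be any determinations
of their logarithms.  For positive integers $b_1,b_2$ put
\begin{equation}\label{eq:Lambda}
 \Lambda=b_2\lambda_2-b_1\lambda_1,
 \qquad
 D=\frac{[\mathbb Q(\alpha_1,\alpha_2):\mathbb Q]}
        {[\mathbb R(\alpha_1,\alpha_2):\mathbb R]}.
\end{equation}
Write $h$ for the absolute logarithmic Weil height.  Choose real numbers
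$A_1,A_2$, and define $b'$, so that
\begin{equation}\label{eq:A-bprime}
 \log A_i\geq\max\left\{h(\alpha_i),\frac{|\lambda_i|}D,\frac1D\right\},
 \qquad
 b'=\frac{b_1}{D\log A_2}+\frac{b_2}{D\log A_1}.
\end{equation}

Explicit lower bounds for $|\Lambda|$ are a basic tool for exponential
Diophantine equations.  The numerical constant often decides how many cases
remain for computation; see \cite{katz-pratt} for a recent instance.  With
Schneider's method, Mignotte and Waldschmidt reached constants of a few
hundred \cite{mignotte-waldschmidt}.  Laurent brought interpolation
determinants into the problem \cite{laurent-1994}, and Laurent, Mignotte and
Nesterenko then obtained $24.34$ for real logarithms \cite{lmn}.  The bound
in general use today is Laurent's \cite[Corollaries~1 and~2]{laurent-2008}:
\begin{equation}\label{eq:laurent}
 \log|\Lambda|\geq
 -C\,D^4\bigl(\max\{\log b'+c_0,\,m/D,\,1\}\bigr)^2\log A_1\log A_2 .
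\end{equation}
Here $c_0=0.21$ in general and $c_0=0.38$ for positive real logarithms, and
$C$ is tabulated for even $m$ between $10$ and $30$.

The closest later work is that of Lombardo \cite{lombardo}.  He refines
Laurent's determinant for the particular form that arises from a
Lebesgue--Nagell equation, and reports preliminary calculations suggesting
that general bounds stronger than those of \cite{laurent-2008} can be
obtained.  Our first theorem is such a general bound.

\begin{theorem}[Numerical bound]\label{thm:main}
For each $m$ in the table below,
\begin{equation}\label{eq:main}
 \log|\Lambda|\geq
 -C\,D^4\bigl(\max\{\log b',\,m/D,\,1\}\bigr)^2\log A_1\log A_2,
\end{equation}
where $C=C_1(m)$ in general, and $C=C_2(m)$ if $\lambda_1$ and $\lambda_2$
are real.
\begin{center}
\upshape
\begin{tabular}{lccccc}
\toprule
$m$&$10$&$20$&$30$&$100$&$10^4$\\
\midrule
$C_1(m)$&$6.1$&$4.6$&$4.1$&$3.3$&$2.7$\\
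$C_2(m)$&$3.8$&$2.7$&$2.3$&$1.7$&$1.3$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

For $m=10,20,30$ the constants in \eqref{eq:laurent} are $32.3$, $25.2$,
$22.8$ in general, and $25.2$, $19.7$, $17.9$ in the real case.  They are
thus divided by more than $5.2$ and more than $6.6$, respectively, and the
shift $c_0$ disappears.

Theorem~\ref{thm:main} is deduced from a criterion with free parameters,
which can also be tuned to an individual equation.  For $\rho\geq2$ and
$\lambda\in\mathbb C$ set
\begin{equation}\label{eq:psi}
 \psi_\rho(\lambda)
 =\Bigl(\tfrac14(\rho-\rho^{-1})^2|\lambda|^2+(\Re\lambda)^2\Bigr)^{1/2},
\end{equation}
and put
\begin{equation}\label{eq:Gamma}
 \xi=\frac{b_1}{b_2},\qquad
 e_i=2Dh(\alpha_i)-|\Re\lambda_i|,\qquad
 \Gamma_1=\psi_\rho(\lambda_1)+e_1,\qquad
 \Gamma_2=e_2+\xi e_1 .
\end{equation}

\begin{theorem}[Criterion with free parameters]\label{thm:criterion}
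Suppose that $\gcd(b_1,b_2)=1$.  Let $K,L\geq2$ and $R,S\geq1$ be integers
with $RS\geq KL$ and $S\leq b_2$.  Let $\omega>0$, $\rho\geq2$ and
$\frac13\leq\mu\leq1$, and put
\begin{equation}\label{eq:derived}
 \Rt=R+\frac{3\omega}2,\qquad
 \St=S+\frac{3L}{2\omega},\qquad
 \beta=\frac{7b_2\Rt}{6K},\qquad
 \sigma=\frac{1+2\mu-\mu^2}2 .
\end{equation}
If
\begin{equation}\label{eq:criterion}
 K(\sigma L-1)\log\rho\geq
 D\Bigl((K-1)\log\beta+2\log L+\tfrac12\Bigr)+3
 +\frac L6\bigl(\Gamma_1\Rt+\Gamma_2\St\bigr),
\end{equation}
then
\begin{equation}\label{eq:conclusion}
 |\Lambda|>\frac{4b_2}{L\St}\,\rho^{-\mu KL}.
\end{equation}
\end{theorem}

The determinant and the overall plan of the proof are those of
\cite{laurent-1994,lmn}.  The rank estimate in Lemma~\ref{lem:rank} uses the
argument of the zero lemma in \cite{lmn}.  The expansion in all powers of
$\Lambda$, with the parameters $\mu$ and $\sigma$, is the device of
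\cite{laurent-2008}.  We make two main changes.

The first concerns the analytic estimate.  Since $b_1/b_2$ is real, the
determinant is built from exponential sums with real frequencies.  We expand
the exponential in Chebyshev polynomials and estimate the coefficients on an
ellipse, as in Bernstein's classical theorem \cite[Chapter~8]{trefethen}.
This halves the growth term.  Other upper bounds for determinants of
exponential polynomials were studied in \cite{laurent-2000}.

The second concerns the interpolation points.  In \cite{lmn,laurent-2008}
they fill a box with sides parallel to the axes.  We take them close to the
line on which $r\lambda_1+s\lambda_2$ nearly vanishes, and select a nonzero
minor by Rado's theorem on independent transversals \cite{rado}.  As a
result, $\rho$ occurs in $\Gamma_1$ but not in $\Gamma_2$.

The effect can be seen at leading order, where the constant is proportional
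to $w^2/(\log\rho)^3$ for a quantity $w$ that measures heights and growth.
For real logarithms, a rectangular box and Schwarz's lemma give
$w^2=(\rho+1)^2$.  The two changes reduce this to about $\rho+2$.

Section~\ref{sec:arithmetic} constructs a nonzero determinant and bounds it
from below.  Section~\ref{sec:vandermonde} estimates its integer
coefficients, and Section~\ref{sec:analytic} bounds it from above.  The
comparison in Section~\ref{sec:comparison} proves
Theorem~\ref{thm:criterion}.  Section~\ref{sec:parameters} chooses the
parameters, proves Theorem~\ref{thm:main}, and applies it to roots of
integers.  The numerical checks are collected in the appendix.

Our results improve constants and leave the shape of \eqref{eq:laurent}
unchanged.  Gouillon's bound \cite{gouillon} is linear in $\log b'$, with a
constant of about $5\cdot10^4$, so it remains stronger when $\log b'$ is
extremely large.  For fixed positive rational $\alpha_1,\alpha_2$,
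Chudnovsky has proved
$|\Lambda|\gg\max\{b_1,b_2\}^{-2-\varepsilon}$ with an ineffective constant
\cite{chudnovsky-a,chudnovsky-b}.  We have not compared our estimates with
those of \cite{lombardo} for the special form treated there, and we make no
claim about that equation.

\section{The interpolation determinant and its arithmetic}
\label{sec:arithmetic}

Until the end of Section~\ref{sec:comparison}, the data are those of
Theorem~\ref{thm:criterion}, and $N=KL$.  For $P=(r,s)\in\mathbb Z^2$ write
$r(P)=r$, $s(P)=s$, and
\[
 x(P)=rb_2+sb_1,\qquad y(P)=\alpha_1^r\alpha_2^s,\qquad
 p(P)=\frac{x(P)}{b_2}=r+\xi s .
\]
The map $y$ is injective, and
\begin{equation}\label{eq:shear}
 r\lambda_1+s\lambda_2=\lambda_1p(P)+\frac{\Lambda}{b_2}\,s .
\end{equation}
To $P$ we attach the row vector
\[
 \mathbf v(P)=\left(\binom{x(P)}k\,y(P)^l\right)_{0\leq k<K,\ 0\leq l<L}
 \in\mathbb C^N .
\]

\subsection{A rank estimate}

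\begin{lemma}[Rank of a sumset]\label{lem:rank}
Let $T\subset\mathbb Z^2$ have $L$ elements.  Let
$\Sigma\subset\mathbb Z^2$ have $n$ elements, where $1\leq n\leq N$, and
suppose that $x$ is injective on $\Sigma$.  Then the vectors $\mathbf v(P)$,
$P\in\Sigma+T$, span a space of dimension at least $n$.
\end{lemma}

\begin{proof}
Choose integers $0\leq K_l\leq K$ with $\sum_{l<L}K_l=n$.  It suffices to
show that the $n$ columns $(k,l)$ with $k<K_l$ are linearly independent on
$\Sigma+T$.  If they are not, there is a polynomial
\[
 \sum_{l\in E}Q_l(X)Y^l,\qquad
 E\ne\varnothing,\quad Q_l\ne0,\quad\deg Q_l<K_l,
\]
that vanishes at $(x(P),y(P))$ for every $P\in\Sigma+T$.

The Vandermonde matrix $(y(t)^l)_{t\in T,\,0\leq l<L}$ is invertible.  Hence
there is $T'\subset T$ with $|T'|=|E|$ such that
$\det(y(t)^l)_{t\in T',\,l\in E}\ne0$.  Put
\[
 F(X)=\det\bigl(Q_l(X+x(t))\,y(t)^l\bigr)_{t\in T',\,l\in E}.
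\]
Taking the leading coefficient in each column shows that $F$ is nonzero, of
degree $\sum_l\deg Q_l<n$.  For $P\in\Sigma$, the nonzero vector
$(y(P)^l)_{l\in E}$ lies in the kernel of this matrix at $X=x(P)$.  So $F$
has $n$ distinct roots, a contradiction.
\end{proof}

\subsection{The choice of rows}

We use Rado's theorem \cite{rado} in the following form.  Let
$V_1,\ldots,V_N$ be finite subsets of a vector space such that, for every
$n$, the union of any $n$ of them spans a space of dimension at least $n$.
Then there are linearly independent vectors
$\mathbf v_1\in V_1,\ldots,\mathbf v_N\in V_N$.

\begin{lemma}[Rows near a sheared box]\label{lem:rows}
There are $P_1,\ldots,P_N\in\mathbb Z^2$ and $p_0,s_0\in\mathbb R$ with the
following properties.  The vectors $\mathbf v(P_j)$ are linearly
independent.  The numbers
\[
 p_j=p(P_j)-p_0,\qquad s_j=s(P_j)-s_0\qquad(1\leq j\leq N)
\]
have decompositions $p_j=p_j'+p_j''$ and $s_j=s_j'+s_j''$ with
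\begin{equation}\label{eq:moments}
 \sum_j(p_j')^2\leq\frac{NR^2}{12},\quad
 \sum_j(s_j')^2\leq\frac{NS^2}{12},\quad
 |s_j'|\leq\frac S2,\quad
 |p_j''|\leq\frac\omega2,\quad
 |s_j''|\leq\frac L{2\omega}.
\end{equation}
\end{lemma}

\begin{proof}
In the coordinates $(p,s)$, the lattice $\mathbb Z^2$ has covolume $1$.  A
rectangle with sides $\omega$ and $L/\omega$ therefore contains $L$ lattice
points on average over its translates.  Choose a translate that contains at
least $L$ of them, and let $T$ consist of exactly $L$.

Among the $RS\geq N$ pairs $(i,s)$ with $0\leq i<R$ and $0\leq s<S$, keep
$N$ for which $|s-(S-1)/2|$ is smallest.  The mean of $(s-(S-1)/2)^2$ over
these pairs is at most its mean over all pairs, which is $(S^2-1)/12$.

Let $u$ be real.  To each retained pair attach the unique point
$(r,s)\in\mathbb Z^2$ with
\[
 r\equiv i\pmod R,\qquad -\frac R2\leq r+\xi s-u<\frac R2 .
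\]
For a fixed pair, as $u$ runs through $[0,R)$, the number $r+\xi s-u$ is
uniformly distributed on $[-R/2,R/2)$.  Its mean square is $R^2/12$.  Fix
$u$ for which the sum of the $N$ squares is at most $NR^2/12$, and call the
resulting points $P_1',\ldots,P_N'$.

These points are distinct, and so are the numbers $x(P_j')$.  Indeed, if
$x(r,s)=x(r',s')$, then $b_2\mid s-s'$ by coprimality.  Since
$|s-s'|<S\leq b_2$, this forces $s=s'$ and then $r=r'$.

By Lemma~\ref{lem:rank}, the sets $V_j=\{\mathbf v(P_j'+t):t\in T\}$ satisfy
the hypothesis of Rado's theorem.  Hence there are $t_j\in T$ such that the
points $P_j=P_j'+t_j$ give independent rows.  Take
$p_j'=p(P_j')-u$ and $s_j'=s(P_j')-(S-1)/2$.  Let $(p_j'',s_j'')$ be the
position of $t_j$ relative to the centre of the rectangle.
\end{proof}

\subsection{The Laplace expansion}

Let $\Delta\ne0$ be the determinant with rows $\mathbf v(P_j)$.  Let
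$\mathcal F$ be the set of maps $f:\{1,\ldots,N\}\to\{0,\ldots,L-1\}$ that
take each value exactly $K$ times.  For arbitrary numbers $z_{j,l}$, Laplace
expansion along the $L$ blocks of $K$ columns gives
\begin{equation}\label{eq:laplace}
 \det\left(\binom{x(P_j)}k z_{j,l}\right)
 =\det\left(\frac{(b_2p_j)^k}{k!}\,z_{j,l}\right)
 =\sum_{f\in\mathcal F}c_f\prod_{j=1}^Nz_{j,f(j)} .
\end{equation}
The first equality is a unitriangular change of columns within each block.
Up to sign, $c_f$ is a product of $L$ determinants of binomial coefficients.
Thus $c_f\in\mathbb Z$, and
\begin{equation}\label{eq:cf}
 |c_f|=\prod_{l=0}^{L-1}
 \frac{V\bigl(b_2p_j:f(j)=l\bigr)}{\prod_{k<K}k!},
 \qquad
 V(y_1,\ldots,y_K)=\prod_{i<j}|y_i-y_j| .
\end{equation}

Put $\tilde f(j)=f(j)-(L-1)/2$, and define
\[
 U_f=\sum_j\tilde f(j)p_j,\qquad
 W_f=\sum_j\tilde f(j)s_j,\qquad
 \mathcal M=\sum_{f\in\mathcal F}|c_f| .
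\]
Every $f\in\mathcal F$ satisfies
\[
 \sum_j\tilde f(j)=0,\qquad
 \sum_j\tilde f(j)^2\leq\frac{NL^2}{12},\qquad
 \sum_j|\tilde f(j)|\leq\frac{NL}4 .
\]
Apply the Cauchy--Schwarz inequality to $p_j',s_j'$, and the uniform bounds
in \eqref{eq:moments} to $p_j'',s_j''$.  This gives
\begin{equation}\label{eq:G}
 |U_f|\leq G_1:=\frac{NL\Rt}{12},\qquad
 |W_f|\leq G_2:=\frac{NL\St}{12}.
\end{equation}

Set $M_1=\frac{L-1}2\sum_jr(P_j)$ and $M_2=\frac{L-1}2\sum_js(P_j)$.  Since
$\sum_j\tilde f(j)=0$, formula \eqref{eq:laplace} yields
\begin{equation}\label{eq:Delta-polynomial}
 \Delta=\sum_{f\in\mathcal F}c_f\,
 \alpha_1^{M_1+U_f-\xi W_f}\,\alpha_2^{M_2+W_f},
\end{equation}
in which both exponents are integers.  By \eqref{eq:shear},
\begin{equation}\label{eq:Delta0}
 \Delta=e^{M_1\lambda_1+M_2\lambda_2}\Delta_0,
 \qquad
 \Delta_0=\sum_{f\in\mathcal F}c_f
 \exp\left(\lambda_1U_f+\frac{\Lambda}{b_2}W_f\right).
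\end{equation}

\subsection{The product formula}

\begin{proposition}[Arithmetic lower bound]\label{prop:lower}
One has
\[
 \log|\Delta_0|\geq-(D-1)\log\mathcal M-e_1G_1-\Gamma_2G_2 .
\]
\end{proposition}

\begin{proof}
Let $v$ run over the places of $\mathbb Q(\alpha_1,\alpha_2)$, with
$|\cdot|_v$ extending the usual absolute values of $\mathbb Q$.  Let $v_0$
be the place given by the inclusion in $\mathbb C$.  Write $n_v$ for the
local degree at $v$ divided by the local degree at $v_0$.  For every nonzero
$\gamma$ in the field,
\begin{equation}\label{eq:places}
 \sum_{v\mid\infty}n_v=D,\qquad
 \sum_vn_v\log|\gamma|_v=0,\qquad
 \sum_vn_v\bigl|\log|\gamma|_v\bigr|=2Dh(\gamma).
\end{equation}
Put $\delta_v=\log|\Delta|_v-M_1\log|\alpha_1|_v-M_2\log|\alpha_2|_v$.  Then
$\sum_vn_v\delta_v=0$ and $\delta_{v_0}=\log|\Delta_0|$.  By \eqref{eq:G}
and \eqref{eq:Delta-polynomial},
\[
 \delta_v\leq\epsilon_v\log\mathcal M
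 +(G_1+\xi G_2)\bigl|\log|\alpha_1|_v\bigr|
 +G_2\bigl|\log|\alpha_2|_v\bigr|,
\]
where $\epsilon_v$ is $1$ at archimedean places and $0$ elsewhere.  Multiply
by $n_v$ and sum over $v\ne v_0$, noting that
$\sum_{v\ne v_0}n_v\bigl|\log|\alpha_i|_v\bigr|=e_i$.
\end{proof}

We record one more consequence of \eqref{eq:places}.  The positive and the
negative terms $n_v\log|\gamma|_v$ each have total size $Dh(\gamma)$, so
\begin{equation}\label{eq:liouville}
 \bigl|\log|\gamma|\bigr|\leq Dh(\gamma).
\end{equation}
In particular, $e_i\geq Dh(\alpha_i)\geq0$.

\section{The Vandermonde saving}\label{sec:vandermonde}

To bound $\mathcal M$ we use an inequality of Schur \cite{schur}; see also
\cite[Section~6.7]{szego}.  For real numbers $y_1,\ldots,y_K$ with $K\geq2$,
\begin{equation}\label{eq:schur}
 V(y_1,\ldots,y_K)^2\leq
 \left(\frac{y_1^2+\cdots+y_K^2}{K(K-1)}\right)^{K(K-1)/2}\prod_{k=1}^Kk^k .
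\end{equation}

\begin{lemma}[One block]\label{lem:block}
If $y_1,\ldots,y_K$ are real with mean square $q$, then
\[
 \frac{V(y_1,\ldots,y_K)}{\prod_{k<K}k!}
 \leq e^{K/4}\left(\frac{e^{5/4}\sqrt q}K\right)^{K(K-1)/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:schur}, the left side is at most $u_K(\sqrt q/K)^{K(K-1)/2}$,
where
\[
 u_K=\left(\frac{K^2}{K-1}\right)^{K(K-1)/4}
 \frac{\prod_{k=1}^Kk^{k/2}}{\prod_{k<K}k!}.
\]
We have $u_2=4$ and
\[
 \frac{u_{K+1}}{u_K}
 =\left(1+\frac1K\right)^{(K+1)^2/2}
  \left(1-\frac1K\right)^{K(K-1)/4}\frac{K^{K+1/2}}{K!}.
\]
Use $\log(1+1/K)\leq\frac12\bigl(\frac1K+\frac1{K+1}\bigr)$,
$\log(1-1/K)\leq-1/K$, and $K!\geq\sqrt{2\pi}\,K^{K+1/2}e^{-K}$.  For
$K\geq2$ these give
\[
 \log\frac{u_{K+1}}{u_K}
 \leq\frac{5K}4+1+\frac1{4K}-\frac12\log2\pi
 \leq\frac{5K}4+\frac14 .
\]
By induction, $\log u_K\leq\frac58K(K-1)+\frac14K$.
\end{proof}

\begin{proposition}[Sum of the coefficients]\label{prop:mass}
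One has
\[
 \frac2N\log\mathcal M\leq(K-1)\log\beta+2\log L+\frac12 .
\]
\end{proposition}

\begin{proof}
Let $q$ be the mean square of $p_1,\ldots,p_N$.  By \eqref{eq:moments} and
Minkowski's inequality,
\[
 \sqrt q\leq\frac R{\sqrt{12}}+\frac\omega2\leq\frac{\Rt}3 .
\]
Fix $f$, and let $q_l$ be the mean square of the $p_j$ with $f(j)=l$.  The
arithmetic mean of the $q_l$ is $q$, so $\prod_lq_l\leq q^L$.  Since
$e^{5/4}<7/2$, Lemma~\ref{lem:block} and \eqref{eq:cf} give
$|c_f|\leq e^{N/4}\beta^{N(K-1)/2}$.  Finally, $|\mathcal F|\leq L^N$.
\end{proof}

\section{Chebyshev expansion and decay of the determinant}
\label{sec:analytic}

\subsection{Exponential sums with real frequencies}

The following lemma takes the place of Schwarz's lemma, which would give
$\rho|\lambda|$ instead of $\psi_\rho(\lambda)$.

\begin{lemma}[Chebyshev estimate]\label{lem:chebyshev}
Let $G>0$, and let $\Phi(z)=\sum_i\gamma_ie^{u_iz}$ be a finite sum with
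$\gamma_i\in\mathbb C$ and $u_i\in[-G,G]$.  Suppose that $\Phi$ vanishes at
$0$ to order at least $M$, where $M$ is an integer of either sign.  Then,
for $\lambda\in\mathbb C$ and $\rho\geq2$,
\[
 |\Phi(\lambda)|\leq4\rho^{-M}e^{G\psi_\rho(\lambda)}\sum_i|\gamma_i| .
\]
\end{lemma}

\begin{proof}
Write
$\exp\bigl(\frac12\lambda G(z+z^{-1})\bigr)=\sum_{n\in\mathbb Z}I_nz^n$, so
that $I_{-n}=I_n$.  Put $\rho_\pm=\frac12(\rho\pm\rho^{-1})$.  For
$z=\rho e^{it}$,
\[
 \Re\Bigl(\tfrac12\lambda(z+z^{-1})\Bigr)
 =\rho_+\Re\lambda\cos t-\rho_-\Im\lambda\sin t
 \leq\psi_\rho(\lambda),
\]
because $\rho_+^2=\rho_-^2+1$.  Cauchy's estimate gives
$|I_n|\leq\rho^{-n}e^{G\psi_\rho(\lambda)}$ for $n\geq0$.

On the unit circle the same expansion reads
\[
 e^{\lambda u}=I_0+2\sum_{n\geq1}I_nT_n(u/G)\qquad(-G\leq u\leq G),
\]
where $T_n$ is the Chebyshev polynomial of degree $n$.  The vanishing
hypothesis says that $\sum_i\gamma_iQ(u_i)=0$ for every polynomial $Q$ of
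degree less than $M$.  So only the terms with $n\geq M$ contribute to
$\Phi(\lambda)$.  Since $|T_n|\leq1$ on $[-1,1]$ and
$2\sum_{n\geq M}\rho^{-n}\leq4\rho^{-M}$, the lemma follows.
\end{proof}

\subsection{Expansion in powers of the linear form}

\begin{proposition}[Analytic upper bound]\label{prop:upper}
If $|\Lambda|\leq4b_2\rho^{-\mu N}/(L\St)$, then
\[
 \log|\Delta_0|\leq
 \log\mathcal M+N+\log4+\psi_\rho(\lambda_1)G_1
 -\frac{NK}2(\sigma L-1)\log\rho .
\]
\end{proposition}

\begin{proof}
In \eqref{eq:Delta0}, expand each factor
$\exp(\tilde f(j)s_j\Lambda/b_2)$ in its power series.  This gives
\begin{equation}\label{eq:levels}
 \Delta_0=\sum_{\mathbf n\in\mathbb Z_{\geq0}^N}
 \frac{\Phi_{\mathbf n}(\lambda_1)}{n_1!\cdots n_N!},
 \qquad
 \Phi_{\mathbf n}(z)=\sum_{f\in\mathcal F}c_f\,e^{U_fz}
 \prod_{j=1}^N\left(\frac{\tilde f(j)s_j\Lambda}{b_2}\right)^{n_j}.
\end{equation}
We have $|\tilde f(j)|\leq L/2$ and $|s_j|\leq\St/2$.  By the hypothesis on
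$\Lambda$, the absolute values of the coefficients of $\Phi_{\mathbf n}$
therefore add up to at most $\mathcal M\rho^{-\mu N\sum_jn_j}$.

Fix $\mathbf n$, and let $N_\nu$ be the number of indices $j$ with
$n_j=\nu$.  Write $\tilde l=l-(L-1)/2$.  By \eqref{eq:laplace}, the function
$z^{N(K-1)/2}\Phi_{\mathbf n}(z)$ is a constant multiple of the determinant
whose $j$th row is $\boldsymbol\varphi_{n_j}(p_jz)$, where
\[
 \boldsymbol\varphi_\nu(\zeta)
 =\left(\frac{(b_2\zeta)^k}{k!}\,\tilde l^{\,\nu}e^{\tilde l\zeta}
  \right)_{k,l}.
\]
Expand the rows in Taylor series.  A term of the determinant vanishes if two
rows with the same $\nu$ use the same Taylor coefficient.  The determinant
therefore vanishes at $0$ to order at least $\sum_\nu N_\nu(N_\nu-1)/2$.
Consequently $\Phi_{\mathbf n}$ vanishes to order at least
$\frac12\sum_\nu N_\nu^2-\frac12NK$.  Lemma~\ref{lem:chebyshev} and
\eqref{eq:G} now give
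\begin{equation}\label{eq:Phi-bound}
 |\Phi_{\mathbf n}(\lambda_1)|\leq
 4\mathcal M\,e^{G_1\psi_\rho(\lambda_1)}\rho^{NK/2-J},
 \qquad
 J=\sum_{\nu\geq0}\left(\frac{N_\nu^2}2+\mu N\nu N_\nu\right).
\end{equation}

Put $\tau=(1+\mu)N/2$.  For each $\nu$,
\[
 \frac{N_\nu^2}2+\mu N\nu N_\nu
 \geq\tau N_\nu-\frac12\max\{\tau-\mu N\nu,\,0\}^2 .
\]
Because $\mu\geq\frac13$, the maximum is zero for $\nu\geq2$.  Summing over
$\nu$, we obtain
\[
 J\geq\tau N-\frac{\tau^2}2-\frac{(\tau-\mu N)^2}2=\frac{\sigma N^2}2 .
\]
Insert this in \eqref{eq:Phi-bound}, and sum \eqref{eq:levels} using
$\sum_{\mathbf n}1/(n_1!\cdots n_N!)=e^N$.
\end{proof}

\section{From the determinant to the linear form}\label{sec:comparison}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that \eqref{eq:conclusion} fails.  Then
Propositions~\ref{prop:lower} and~\ref{prop:upper} both apply, and they give
\[
 \frac{NK}2(\sigma L-1)\log\rho
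 \leq D\log\mathcal M+N+\log4+\Gamma_1G_1+\Gamma_2G_2 .
\]
Multiply by $2/N$, and use Proposition~\ref{prop:mass} and \eqref{eq:G}.
Since $N\geq4$, we have $2+(2\log4)/N<3$.  Hence
\[
 K(\sigma L-1)\log\rho<
 D\Bigl((K-1)\log\beta+2\log L+\tfrac12\Bigr)+3
 +\frac L6\bigl(\Gamma_1\Rt+\Gamma_2\St\bigr),
\]
which contradicts \eqref{eq:criterion}.
\end{proof}

\section{Selection of the parameters}\label{sec:parameters}

We now prove Theorem~\ref{thm:main}.  Put
\[
 a_i=D\log A_i,\qquad a=a_1a_2,\qquad H=\max\{D\log b',\,m,\,D\}.
\]
Then $a_i\geq\max\{Dh(\alpha_i),|\lambda_i|,1\}$ and
$ab'=a_1b_1+a_2b_2$.  The claim is that $\log|\Lambda|\geq-CH^2a$.

\subsection{Reductions and fixed constants}

Dividing $b_1$ and $b_2$ by their greatest common divisor increases neither
$|\Lambda|$ nor $b'$.  We may therefore assume that they are coprime,
keeping the same $H$ and using only $H\geq\max\{D\log b',m,D\}$.  By symmetry
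we may assume that $a_1b_1\leq a_2b_2$, that is, $\xi a_1\leq a_2$.  We may
also assume that $|\Lambda|\leq10^{-3}$.

Fix
\[
 \rho=25,\qquad\mu=0.6,\qquad\sigma=0.92,\qquad\ell=\log25,
\]
and
\[
 (w,\kappa)=
 \begin{cases}
  (7.62,\ 1.7)&\text{in the general case},\\
  (5.22,\ 2.5)&\text{in the real case}.
 \end{cases}
\]
For each case and each $m$, the appendix gives a number $c$ with
$2w/m\leq c\leq1.74$ that has the following property.  If
\begin{equation}\label{eq:g}
 L_m=\frac{2(m+\kappa)}{\sigma\ell}+\frac12,
 \qquad
 g=1+\frac{\frac32\sqrt{L_m}+2/w}{cm}+\frac{w^2}{28c^2m^2},
\end{equation}
then
\begin{equation}\label{eq:checks}
 0.1528\,wg\left(1+\frac\kappa m\right)\leq c,
 \qquad
 \mu\ell c^2+\frac{1.9}m\leq C .
\end{equation}
Since $H\geq m$, the first inequality implies
\begin{equation}\label{eq:cH}
 cH\geq0.1528\,wg\,(H+\kappa).
\end{equation}

\begin{lemma}[The two costs]\label{lem:costs}
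Put $\Theta_2=\max\{\Gamma_2,2a_2\}$ and $\Theta_1=w^2a/\Theta_2$.  Then
\[
 \Gamma_1\leq\Theta_1,\qquad
 2a_2\leq\Theta_2\leq4a_2,\qquad
 b_2\Theta_2\leq2ab' .
\]
\end{lemma}

\begin{proof}
Since $e_i\leq2a_i$, we have $\Theta_2\leq2a_2+2\xi a_1\leq4a_2$.  This
proves the last two assertions.  It remains to show that
$\Gamma_1\Theta_2\leq w^2a$.

In general, $\psi_{25}(\lambda_1)\leq12.48|\lambda_1|+|\Re\lambda_1|$.  Hence
$\Gamma_1\leq14.48a_1$ and $\Gamma_1\Theta_2\leq57.92a<7.62^2a$.

In the real case put $t=|\lambda_1|/a_1\in[0,1]$.  Here
$\psi_{25}(\lambda_1)=12.52|\lambda_1|$, so $\Gamma_1\leq(11.52t+2)a_1$.
Also $|\lambda_2|\geq\xi|\lambda_1|-|\Lambda|$, and therefore
\[
 \Gamma_2\leq2a_2-|\lambda_2|+\xi(2a_1-|\lambda_1|)
 \leq2a_2+2\xi a_1(1-t)+|\Lambda|
 \leq(4.001-2t)a_2 .
\]
The last expression exceeds $2a_2$, so it bounds $\Theta_2$ as well.  The
maximum of $(11.52t+2)(4.001-2t)$ is less than $27.23<5.22^2$.
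\end{proof}

\subsection{The integer parameters}

Let $L$ be an integer nearest to $L_*=2(H+\kappa)/(\sigma\ell)$.  Since
$H\geq10$, we have $L_*>7.9$ and
\begin{equation}\label{eq:L-range}
 8\leq L\leq0.7181(H+\kappa)\leq0.9H .
\end{equation}
Put
\[
 K=\left\lceil\frac{c^2H^2a}L\right\rceil,\qquad N=KL .
\]
By \eqref{eq:cH}, $cH>0.79(H+\kappa)>L$.  Hence $K>L$, and in particular
$K\geq9$.  Next define
\[
 Z=\sqrt{N\Theta_1\Theta_2}=w\sqrt{Na},
 \qquad
 R_*=\frac Z{\Theta_1}=\frac{N\Theta_2}Z .
\]
From $N\geq c^2H^2a$ and $\Theta_2\geq2$ we get
\begin{equation}\label{eq:Z-Rstar}
 Z\geq wcHa,\qquad\frac NZ\geq\frac{cH}w,\qquad R_*\geq\frac{2cH}w\geq4 .
\end{equation}
Let $R$ be an integer nearest to $R_*$, so that
$\frac78R_*\leq R\leq\frac98R_*$.  Finally, take
\[
 S=\left\lceil\frac NR\right\rceil,\qquad\omega=\frac{R_*}{\sqrt K}.
\]

\subsection{Verification of the criterion}

We bound the two parts of the right side of \eqref{eq:criterion}
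separately.

\begin{lemma}[Height and growth terms]\label{lem:growth}
One has
\[
 \frac L6\bigl(\Gamma_1\Rt+\Gamma_2\St\bigr)\leq K(\sigma\ell L-H-\kappa).
\]
\end{lemma}

\begin{proof}
We have $\Theta_1\omega=\Theta_2L/\omega=Z/\sqrt K$ and $S\leq N/R+1$.
Therefore
\[
 \Gamma_1\Rt+\Gamma_2\St\leq
 Z\left(\frac R{R_*}+\frac{R_*}R\right)+\Theta_2+\frac{3Z}{\sqrt K}.
\]
By \eqref{eq:Z-Rstar}, Lemma~\ref{lem:costs} and the definition of $K$,
\[
 \frac R{R_*}+\frac{R_*}R-2=\frac{(R-R_*)^2}{RR_*}
 \leq\frac2{7R_*^2}\leq\frac{w^2}{14c^2H^2},
 \qquad
 \frac{\Theta_2}Z\leq\frac4{wcH},
 \qquad
 \frac1{\sqrt K}\leq\frac{\sqrt L}{cH}.
\]
Moreover $\sqrt L/H\leq\sqrt{L_m}/m$, because $\sqrt{L_*+1/2}/H$ decreases
with $H$.  Comparison with \eqref{eq:g} gives
\begin{equation}\label{eq:2Zg}
 \Gamma_1\Rt+\Gamma_2\St\leq2gZ,
 \qquad
 1+\frac3{2\sqrt K}\leq g .
\end{equation}

On the other hand, $\sigma\ell L-H-\kappa=\sigma\ell(L-L_*/2)$, and
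\[
 \frac{L^2}{L-L_*/2}=2L_*+\frac{(L-L_*)^2}{L-L_*/2}
 \leq2L_*\left(1+\frac1{4L_*(L_*-1)}\right)\leq2.0092\,L_* .
\]
As $4.0184/(\sigma\ell)^2<3\cdot0.1528$, it follows that
\[
 K(\sigma\ell L-H-\kappa)\geq\frac{NL}{3\cdot0.1528\,(H+\kappa)}
 \geq\frac{LgZ}3 .
\]
The last step uses \eqref{eq:Z-Rstar} and \eqref{eq:cH}.  Together with
\eqref{eq:2Zg}, this proves the lemma.
\end{proof}

\begin{lemma}[Coefficient terms]\label{lem:coefficient}
Put $\eta=\ell-\kappa$.  Then
\[
 D\Bigl((K-1)\log\beta+2\log L+\tfrac12\Bigr)+3\leq K(H-\eta).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:2Zg},
$\Rt\leq R_*\bigl(\frac98+\frac3{2\sqrt K}\bigr)\leq\frac98gR_*$.  Also
\[
 \frac{b_2R_*}K=\frac{b_2\Theta_2L}Z\leq\frac{2Lb'}{wcH}.
\]
Using \eqref{eq:cH} and \eqref{eq:L-range}, we find
\[
 \beta\leq\frac{21}8\cdot\frac{gLb'}{wcH}
 \leq\frac{12.34}{w^2}\,b'
 \leq\frac{e^\kappa}{25}\,b'=e^{-\eta}b' .
\]
So $D\log\beta\leq H-D\eta$, and the left side in the lemma is at most
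\[
 (K-1)H-D\Bigl((K-1)\eta-2\log L-\tfrac12\Bigr)+3 .
\]
We have $0.71<\eta<1.52$ and $K-1\geq L\geq8$, so the expression multiplied
by $D$ is positive.  Since $D\geq1$, the whole quantity is at most
\[
 K(H-\eta)-\Bigl(H-\eta-2\log L-\tfrac72\Bigr).
\]
The last bracket is positive because $L\leq H$ and $H\geq10$.
\end{proof}

The right sides in Lemmas~\ref{lem:growth} and~\ref{lem:coefficient} add up
to $K(\sigma L-1)\ell$.  Hence \eqref{eq:criterion} holds.

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $S\leq b_2$, so that Theorem~\ref{thm:criterion} applies.
We have
\[
 \frac L\omega=\frac N{R_*\sqrt K}\leq\frac98\cdot\frac S3,
\]
and hence $\St<2S\leq2b_2$.  By \eqref{eq:conclusion} and
\eqref{eq:L-range},
\[
 -\log|\Lambda|<\mu\ell(c^2H^2a+L)+\log\frac L2
 \leq\mu\ell c^2H^2a+1.9H .
\]
The second inequality in \eqref{eq:checks} shows that this is at most
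$CH^2a$.

Suppose now that $b_2<S$.  Then $b_2<N/R\leq\frac87N/R_*$, so
$b_2\Theta_2\leq\frac87Z$.  The number
$\gamma=e^\Lambda=\alpha_2^{b_2}\alpha_1^{-b_1}$ is not $1$.  Since
$e_i\geq Dh(\alpha_i)$,
\[
 Dh(\gamma)\leq b_1e_1+b_2e_2=b_2\Gamma_2\leq\tfrac87Z .
\]
As $K\geq9$, we have $N\leq\frac98(N-L)\leq\frac98c^2H^2a$.  With
$wc<13.3$, this gives $\frac87Z<17Ha$.  Apply \eqref{eq:liouville} to
$\gamma-1$, and use $|\gamma-1|\leq2|\Lambda|$ and
$h(\gamma-1)\leq h(\gamma)+\log2$.  We obtain
\[
 -\log|\Lambda|\leq17Ha+(D+1)\log2\leq18Ha .
\]
This is less than $CH^2a$, because $Cm\geq38$ throughout the table.
\end{proof}

\subsection{An application to roots of integers}

\begin{corollary}\label{cor:roots}
Let $d,n\geq2$ be integers, and put
\[
 \theta=3.8\max\{1,\log d\}\,\max\{10,\log(n+1)\}^2 .
\]
For all coprime integers $p>q\geq2$,
\[
 \left|\sqrt[n]d-\frac pq\right|\geq\frac1{n\,p^{\theta}} .
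\]
\end{corollary}

\begin{proof}
No power $(p/q)^i$ with $i\ne0$ is an integer or the reciprocal of an
integer.  So $d$ and $p/q$ are multiplicatively independent.  Apply the real
case of Theorem~\ref{thm:main} to $\Lambda=n\log(p/q)-\log d$, with $D=1$,
$m=10$, $\log A_1=\max\{1,\log d\}$ and $A_2=p$.  Then $b'\leq n+1$, and
hence $|\Lambda|\geq p^{-\theta}$.  Both $p/q$ and $\sqrt[n]d$ exceed $1$,
so $|\Lambda|\leq n\,|p/q-\sqrt[n]d|$.
\end{proof}

\appendix
\section{Numerical enclosures}\label{sec:numerics}

From $3.218875<\ell<3.218876$ we obtain
\[
 \mu\ell<1.93133,\qquad
 0.675364<\frac2{\sigma\ell}<0.675365,\qquad
 (\sigma\ell)^2>8.7696 .
\]
The bound $\beta\leq e^{-\eta}b'$ in Lemma~\ref{lem:coefficient} uses
\[
 \frac{21}8\cdot\frac{0.7181}{0.1528}<12.34,\qquad
 \frac{12.34}{7.62^2}<0.213<\frac{e^{1.7}}{25},\qquad
 \frac{12.34}{5.22^2}<0.453<\frac{e^{2.5}}{25}.
\]

The table below gives the number $c$ used in Section~\ref{sec:parameters}.
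The values of $c$ are exact.  The next four columns are upper bounds, for
$L_m$ and $g$ as defined in \eqref{eq:g} and for the left sides of the two
inequalities in \eqref{eq:checks}.

\begin{center}
\small
\begin{tabular}{lrlrcccc}
\toprule
case&$m$&$c$&$L_m$&$g$&$0.1528\,wg(1+\kappa/m)$&$\mu\ell c^2+1.9/m$&$C$\\
\midrule
general&$10$  &$1.74$ &$8.402$ &$1.2719$&$1.733$&$6.038$&$6.1$\\
       &$20$  &$1.525$&$15.156$&$1.2024$&$1.520$&$4.587$&$4.6$\\
       &$30$  &$1.444$&$21.910$&$1.1693$&$1.439$&$4.091$&$4.1$\\
       &$100$ &$1.303$&$69.186$&$1.0980$&$1.301$&$3.299$&$3.3$\\
       &$10^4$&$1.18$ &$6756$  &$1.0105$&$1.177$&$2.690$&$2.7$\\
\midrule
real   &$10$  &$1.365$&$8.943$ &$1.3620$&$1.358$&$3.789$&$3.8$\\
       &$20$  &$1.15$ &$15.696$&$1.2769$&$1.146$&$2.650$&$2.7$\\
       &$30$  &$1.07$ &$22.450$&$1.2343$&$1.067$&$2.275$&$2.3$\\
       &$100$ &$0.932$&$69.726$&$1.1387$&$0.931$&$1.697$&$1.7$\\
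       &$10^4$&$0.815$&$6756$  &$1.0152$&$0.810$&$1.284$&$1.3$\\
\bottomrule
\end{tabular}
\end{center}

In every row the sixth entry is less than $c$, the seventh is less than $C$,
and $2w/m\leq c\leq1.74$.  This establishes \eqref{eq:checks}.

\end{document}
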